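\documentclass[nofootinbib,eqsecnum,prd,aps,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{thr}{Theorem}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Closed geodesics and the sign of the vacuum energy on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar field on a Robertson--Walker space-time whose spatial section is a compact semisimple Lie group. For an arbitrary scale factor and curvature coupling, we isolate a finite, scheme-independent topological part of the vacuum energy-momentum tensor. Its static energy density and pressure are positive on every simply connected group, for every mass. On a simple group they are negative exactly when some shortest closed geodesic is noncontractible, provided that either the rank or the mass exceeds an absolute constant. At large rank the same rule governs the total energy of a massless conformal field. At large even rank it also decides whether the vacuum alone supports a solution of the semiclassical Einstein equations, which is then found in closed form.
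\end{abstract}

\maketitle

\section{Introduction}

The vacuum energy of a field in a closed universe depends on the global structure of space \cite{BD}, and even its sign is hard to predict. For a massless conformal scalar it is positive on the three-sphere \cite{Ford} and negative on the projective three-space \cite{DB,Dowker04}. On higher spheres it vanishes in even dimensions and alternates in sign in odd ones \cite{DN}. Schaden \cite{Schaden} argued semiclassically that the shortest periodic rays usually fix the sign. To make such an argument into a proof, one has to control all the longer rays.

Group manifolds are a natural class in which to ask this question. Breev and Shapovalov \cite{BS} expressed the unrenormalized vacuum energy-momentum tensor (EMT) of a conformally coupled field on $\mathbb{R}\times G$ through the representations of $G$. Following Anderson and Parker \cite{AP}, they evaluated its finite part for $G=SO(3)$ in the adiabatic approximation. They left open the construction of self-consistent solutions. To our knowledge, the sign of the vacuum energy has not been determined for simple groups of higher rank.

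Our aim is to find the finite topological part of the EMT on every compact semisimple group and to determine its sign. The central result is Theorem \ref{T2}: \emph{on a simple group the topological energy is negative exactly when some shortest closed geodesic is noncontractible}. We prove this for all groups and all masses, apart from finitely many multiply connected groups in a bounded range of masses. It implies, for example, that for large $N$ the energy is positive on $SU(6N)$ and $SU(6N)/\mathbb{Z}_{2N}$ and negative on $SU(6N)/\mathbb{Z}_{3N}$, at every mass.

Several ingredients are known. The heat kernel of a compact group is an exact sum over geodesics \cite{Dowker71,Urakawa,Camporesi}, and its relation to the flat kernel through coadjoint orbits is described in \cite{DW,Maher}. For simply connected groups, Arede \cite{Arede} expressed it by the survival probability of a Brownian bridge (see the account in \cite{Maher}, and \cite{FMS} for the symplectic groups). Our Lemma \ref{L2} is a consequence of that formula. Laguerre polynomials appear in the one-instanton term of two-dimensional $U(N)$ Yang--Mills theory \cite{GM}. The main new step here is to write the contribution of \emph{every} family of closed geodesics as a convex combination of Laguerre polynomials. This gives bounds that are uniform in the rank.

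Section \ref{s:geom} fixes the notation and describes the closed geodesics. Section \ref{s:orb} compares sums over representations with integrals over the Lie algebra. The topological part of the EMT is obtained in Section \ref{s:emt}, and its sign in Section \ref{s:sign}. Section \ref{s:self} treats the total energy and self-consistent solutions. The groups $SU(2)$ and $SO(3)$ serve as a check in Section \ref{s:ex}, and Section \ref{s:con} concludes.

\section{Group manifolds of Robertson--Walker type and their closed geodesics\label{s:geom}}

Let $G$ be a compact connected semisimple Lie group of dimension $d$ and rank $r$. Give it a bi-invariant metric $dl^2$, with volume $V$ and scalar curvature $R>0$. The space-time $\mathbb{R}\times G$ has dimension $n=d+1$, and its metric and scalar curvature are
\[
d\tilde s^2=a^2(\tau)(d\tau^2-dl^2),\qquad
\tilde R=a^{-2}\left(R+d(d-1)c^2+2d\dot c\right),\qquad c=\dot a/a .
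\]
We put $\nu=n/2$ and identify the Lie algebra $\g$ with its dual by the metric.

Let $\ct$ be a Cartan subalgebra. For $H\in\ct$ the nonzero eigenvalues of $\mathrm{ad}_H$ are among the numbers $i\alpha(H)$, where $\alpha$ runs over the roots. The half-sum $\rho$ of the positive roots satisfies $|\rho|^2=R/6$, by the Freudenthal--de Vries formula. The coroots $\alpha^\vee=2\alpha/|\alpha|^2$ generate a sublattice $Q^\vee$ of
\[
\Gamma=\{\gamma\in\ct:\ \exp(2\pi\gamma)=e\},
\]
and $Z=\Gamma/Q^\vee$ is the fundamental group of $G$. Up to isometry, the closed geodesics correspond to the nonzero $\gamma\in\Gamma$. The geodesic $\gamma$ has length $2\pi|\gamma|$, and it is contractible exactly when $\gamma\in Q^\vee$.

A nonzero $\gamma\in\Gamma$ is \emph{minuscule} if $\alpha(\gamma)\in\{0,\pm1\}$ for all roots. The lattice $Q^\vee$ contains no minuscule vector, and each of its other cosets contains exactly one Weyl orbit of them \cite{Bourbaki}. A nonzero vector that is not minuscule has $\alpha(\gamma)\ge2$ for some root, and then
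\begin{equation}\label{reduce}
|\gamma-\alpha^\vee|^2=|\gamma|^2-(\alpha(\gamma)-1)|\alpha^\vee|^2\le|\gamma|^2-|\alpha^\vee|^2 .
\end{equation}

When $\g$ is simple, we absorb the scale of the metric into $a$ so that the long roots have $|\alpha|^2=2$. With $h$ the dual Coxeter number,
\begin{equation}\label{cox}
\sum_{\alpha>0}\alpha(H)^2=h|H|^2,\qquad R=\frac{hd}{2},\qquad h\le\frac dr .
\end{equation}
By (\ref{reduce}), the shortest nonzero vectors of $Q^\vee$ are the coroots of the long roots, with $|\gamma|^2=2$. The shortest vectors of any other coset are the minuscule ones. Define
\[
s_G=\min_{\gamma\in\Gamma\setminus Q^\vee}|\gamma|^2,\qquad
\sigma_G=\begin{cases}+1,&s_G>2,\\-1,&s_G\le2,\end{cases}
\]
with $s_G=\infty$ for a simply connected group. Thus $\sigma_G=-1$ means that some shortest closed geodesic is noncontractible. The tables of minuscule vectors \cite{Bourbaki} give the following values for the multiply connected simple groups:
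\begin{equation}\label{table}
\begin{array}{l|c}
G & s_G\\ \hline
SU(N)/\mathbb{Z}_k,\ k>1 & N(k-1)/k^2\\
SO(N),\ PSO(N),\ N\ge7 & 1\\
PSp(r) & r/2\\
\text{half-spin group of rank } r & r/4\\
E_6/\mathbb{Z}_3 & 4/3\\
E_7/\mathbb{Z}_2 & 3/2
\end{array}
\end{equation}
Hence $\sigma_G=+1$ precisely for the simply connected groups, for $SU(N)/\mathbb{Z}_k$ with $N(k-1)>2k^2$, for $PSp(r)$ with $r\ge5$, and for the half-spin groups with $r\ge10$.

\section{Coadjoint orbits and sums over representations\label{s:orb}}

The irreducible representation with highest weight $\lambda$ has dimension $d_\lambda$ and character $\chi_\lambda$. On its matrix elements, $-\Delta_G=k_\lambda^2-R/6$, where $k_\lambda=|\lambda+\rho|$. Kirillov's character formula \cite{Kirillov} reads
\begin{equation}\label{kir}
J(X)\chi_\lambda(\exp X)=d_\lambda\psi_{\lambda+\rho}(X),\qquad
\psi_y(X)=\int_G e^{i\langle y,\mathrm{Ad}_gX\rangle}dg .
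\end{equation}
Here $\int_G dg=1$, and $J$ is the invariant function equal to $\prod_{\alpha>0}\frac{\sin(\alpha/2)}{\alpha/2}$ on $\ct$. For every $y\in\g$, the function $\psi_y/J$, regarded as a function on $G$ near $e$, is an eigenfunction of $-\Delta_G$ with eigenvalue $|y|^2-R/6$ \cite{Camporesi,Maher}.

Let $\varpi(y)=\prod_{\alpha>0}\alpha(y)$. By Weyl's integration formula, there is a measure $dw=\mathrm{const}\cdot\varpi^2dy$ on $\ct$ such that $\int_\ct u\,dw=(2\pi)^{-d}\int_\g u\,dy$ for invariant $u$. Put
\[
\hat F(H)=\int_\ct F(|y|)e^{-i\langle H,y\rangle}dw(y),
\]
and let $X_g$ be the orthogonal projection of $\mathrm{Ad}_gX$ on $\ct$. We use Poisson summation in the following form.

\begin{lemma}\label{L1}
If $F(|y|)$ is a Schwartz function on $\g$, then
\begin{multline}\label{poisson}
\frac1V\sum_\lambda d_\lambda^2\psi_{\lambda+\rho}(X)F(k_\lambda)-\int_\g F(|y|)e^{i\langle y,X\rangle}\frac{dy}{(2\pi)^d}\\
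=\sum_{\gamma\in\Gamma\setminus0}(-1)^{2\langle\rho,\gamma\rangle}\int_G\hat F(2\pi\gamma-X_g)\,dg .
\end{multline}
\end{lemma}
\begin{proof}
We have $d_\lambda=\varpi(\lambda+\rho)/\varpi(\rho)$, and $\varpi$ vanishes on the walls of the Weyl chambers. The sum over $\lambda$ is therefore a constant multiple of the sum of $\varpi(y)^2\psi_y(X)F(|y|)$ over $y\in\rho+\Gamma^*$, where $\Gamma^*$ is the dual lattice.

For $y\in\ct$ we have $\psi_y(X)=\int_G e^{i\langle y,X_g\rangle}dg$. Poisson summation gives a constant times the series in (\ref{poisson}), extended over all of $\Gamma$. The term $\gamma=0$ is the integral over $\g$. To fix the constant, take $X=0$ and $F=e^{-tk^2}$, and let $t\to0$. Weyl's law shows that it equals one.
\end{proof}

The difference between the group and its Lie algebra is measured by the functional
\begin{equation}\label{defD}
\D[F]=\lim_{\eta\to+0}\left\{\frac1V\sum_\lambda d_\lambda^2F(k_\lambda)e^{-\eta k_\lambda^2}-\int_\g F(|y|)e^{-\eta|y|^2}\frac{dy}{(2\pi)^d}\right\}.
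\end{equation}
This limit exists when $F$ is a symbol, that is, $|F^{(j)}(k)|\le C_jk^{N-j}$ for some $N$ and all $j$, and $F$ vanishes near $k=0$. Indeed, $\hat F$ is then smooth away from the origin and rapidly decreasing, uniformly in the cutoff. One may add to $F$ any function for which the sum and the integral converge absolutely.

We also need the normalized heat trace
\begin{equation}\label{defP}
P(t)=\frac{(4\pi t)^{d/2}}{V}\sum_\lambda d_\lambda^2e^{-tk_\lambda^2}
=\sum_{z\in Z}(4\pi t)^{d/2}e^{-Rt/6}K_t(e,z).
\end{equation}
Here $K_t$ is the heat kernel of the universal cover $G_0$, and $Z$ is regarded as a central subgroup of $G_0$. The term $z=e$ is the function $P_0$ associated with $G_0$. Every term lies in $(0,P_0]$, because $0<K_t(e,z)\le K_t(e,e)$. By Lemma \ref{L1}, $P-1$ is exponentially small as $t\to0$, and $P$ is bounded.

\section{Vacuum expectation values of the energy-momentum tensor\label{s:emt}}

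Consider a real field obeying $(\tilde\square+m^2+\xi\tilde R)\tilde\varphi=0$. For a charged field all expectation values are doubled. Let $\zeta=(d-1)/4d$ be the conformal coupling. The modes of $\varphi=a^{(d-1)/2}\tilde\varphi$ satisfy
\begin{equation}\label{mode}
\ddot f_k+(k^2+\mu^2)f_k=0,\qquad
\mu^2=m^2a^2+\left(\zeta-\tfrac16\right)R+(\xi-\zeta)a^2\tilde R,
\end{equation}
at $k=k_\lambda$. We define $f_k$ by this equation for all $k>0$.

Let $a$ be smooth and positive, and constant for $\tau\le\tau_0$. We assume throughout that $\mu^2\ge0$ in this static region, where $\mu^2=m^2a^2+(\xi-\frac16)R$. This holds for every mass if $\xi\ge1/6$, and in particular for $\xi=\zeta$. The state is the initial vacuum: $f_k=(2\omega)^{-1/2}e^{-i\omega\tau}$ for $\tau\le\tau_0$, with $\omega^2=k^2+\mu^2$. It is a Hadamard state \cite{FSW}.

For points $(\tau,g)$ and $(\tau',g')$ with $g^{-1}g'=\exp X$, the two-point function of $\varphi$ is
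\[
W=\frac1V\sum_\lambda d_\lambda\chi_\lambda(\exp X)f_{k_\lambda}(\tau)\overline{f_{k_\lambda}(\tau')} .
\]
Near the diagonal we compare it with
\[
W^\alg=\frac1{J(X)}\int_\g e^{i\langle y,X\rangle}f_{|y|}(\tau)\overline{f_{|y|}(\tau')}\frac{dy}{(2\pi)^d}.
\]
Up to the factor $1/J$, this is the two-point function of a field of mass $\mu(\tau)$ in flat space. It is the same for all groups with the given metric Lie algebra.

A point-splitting prescription subtracts a Hadamard parametrix, applies the point-split classical EMT, and adds local curvature terms \cite{Moretti03}. Denote by $\varepsilon$ the energy density, by $p$ the pressure averaged over directions, and by $\Phi$ the expectation value of $\tilde\varphi^2$.

\begin{thr}\label{T1}
The kernel $W-W^\alg$ is smooth near the diagonal. In every point-splitting prescription,
\[
\langle T\rangle_{\rm ren}=T^\alg+T^\tp,
\]
where $T^\alg$ is the value that the prescription assigns to $W^\alg$. The tensor $T^\tp$ is finite, conserved and independent of the prescription, and
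\begin{align}
\Phi^\tp&=a^{1-d}\,\D[|f|^2],\nonumber\\
a^n\varepsilon^\tp&=\frac12\D\left[|\dot f|^2+\left(k^2+m^2a^2+(\xi-\tfrac16)R\right)|f|^2\right]\nonumber\\
&\quad+(\xi-\zeta)\,d\left(c\,\partial_\tau-\frac{d-1}2c^2\right)\D[|f|^2],\label{emt}\\
d\,p^\tp&=\varepsilon^\tp-m^2\Phi^\tp-(\xi-\zeta)\,d\,\tilde\square\Phi^\tp .\nonumber
\end{align}
There is no energy flux. If $\g$ is simple, the pressure is isotropic.
\end{thr}
\begin{proof}
Since $\mu^2$ is smooth and initially constant, the WKB series for $f_k$ is asymptotic to all orders \cite{Olver}. Thus, locally uniformly in time and with all time derivatives,
\[
f_k(\tau)\overline{f_k(\tau')}=e^{-ik(\tau-\tau')}B(\tau,\tau',k)+B_1(\tau,\tau',k).
\]
Here $B$ is a symbol vanishing for $k\le1$. The remainder $B_1$ decreases faster than any power of $k$ and is $O(k^{-1})$ as $k\to0$. It contributes smooth functions to both $W$ and $W^\alg$.

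Apply Lemma \ref{L1} to $F=e^{-ik(\tau-\tau')}Be^{-\eta k^2}$. By (\ref{kir}), the left side of (\ref{poisson}) is the corresponding contribution to $J(W-W^\alg)$. The phase in $\hat F(H)$ has a gradient of length at least $|H|-|\tau-\tau'|$. Integration by parts shows that, for $|H|>|\tau-\tau'|$, the function $\hat F$ is smooth and rapidly decreasing in $H$, with all derivatives and uniformly in $\eta$. Since $|X_g|\le|X|$, the series in (\ref{poisson}) has a smooth limit in the region
\[
|X|+|\tau-\tau'|<2\pi\min_{\gamma\ne0}|\gamma| .
\]

The kernel $W^\alg$ is a superposition of the eigenfunctions $\psi_y/J$. Hence $W-W^\alg$ is a smooth solution of the field equation in both arguments. The parametrix and the local terms cancel in the difference of the two tensors. What remains is the classical EMT evaluated on this solution, which is conserved.

For a classical solution, the substitution $\tilde\varphi=a^{(1-d)/2}\varphi$ gives
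\begin{align*}
a^n\varepsilon&=\tfrac12\left(\dot\varphi^2+|\nabla\varphi|^2+(m^2a^2+\xi R)\varphi^2\right)+(\xi-\zeta)\,d\left(c\,\partial_\tau-\tfrac{d-1}2c^2\right)\varphi^2,\\
\varepsilon-d\,p&=m^2\tilde\varphi^2+(\xi-\zeta)\,d\,\tilde\square\tilde\varphi^2 .
\end{align*}
In the coincidence limit of $W-W^\alg$, the quantities $\varphi^2$, $\dot\varphi^2$ and $|\nabla\varphi|^2$ become $\D[|f|^2]$, $\D[|\dot f|^2]$ and $\D[(k^2-R/6)|f|^2]$. This proves (\ref{emt}).

Finally, we use $\mathrm{Ad}$-invariance as in \cite{BS}. A semisimple algebra has no nonzero invariant vector, and the invariant symmetric form on a simple algebra is unique up to a factor.
\end{proof}

For $\xi=\zeta$, the flat comparison field has $\mu^2=m^2a^2+(d-3)R/12d$. The flat subtraction in \cite{BS} uses $m^2a^2$ instead. The two agree for $d=3$, but for $d>3$ the shift is needed to cancel the divergences.

The static and adiabatic values are governed by the function
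\begin{equation}\label{defS}
S(s)=\D[\omega^{-2s}]=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(4\pi t)^{-d/2}e^{-\mu^2t}\left(P(t)-1\right)dt .
\end{equation}
For $\mu>0$ and $\mathrm{Re}\,s>d/2$, the second equality follows from Fubini's theorem. It extends to all $s$, because both sides are entire. For $s<d/2$ it extends to $\mu=0$ by continuity.

In a static universe, (\ref{emt}) gives $a^n\varepsilon^\tp=\frac12S(-\frac12)$ and $a^{d-1}\Phi^\tp=\frac12S(\frac12)$. From now on we regard $P$ as a function of $x=2\pi^2/t$, and set
\[
b=2\pi^2\mu^2,\qquad I(\beta)=\int_0^\infty x^{\beta-1}e^{-b/x}(1-P)\,dx .
\]
The static values become
\begin{equation}\label{static}
a^n\varepsilon^\tp=\frac{I(\nu)}{2(8\pi^3)^\nu},\qquad
a^{d-1}\Phi^\tp=-\frac{2\pi^2I(\nu-1)}{(8\pi^3)^\nu},\qquad
d\,p^\tp=\varepsilon^\tp-m^2\Phi^\tp .
\end{equation}

These values also describe an expanding universe when $\xi=\zeta$. If $m=0$, then $\mu$ is constant and (\ref{static}) is exact for every $a(\tau)$. If $m>0$, replace $a(\tau)$ by $a(\tau/T)$ and let $T\to\infty$ at fixed $\tau/T$. The WKB method expands $|f|^2$ and $|\dot f|^2$ in powers of $T^{-2}$, with coefficients that are finite sums of odd powers of $\omega$. After $N$ terms the error is $O(T^{-2N}\omega^{1-2N})$, uniformly in $k$ \cite{Olver}. For $2N>d+1$ this error is absolutely summable and integrable in (\ref{defD}). Therefore (\ref{static}) holds with the instantaneous value of $\mu$ up to $O(T^{-2})$, and all corrections are expressed through $S$. For example,
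\[
a^n\varepsilon^\tp=\tfrac12S(-\tfrac12)+\tfrac1{16}m^4a^2\dot a^2S(\tfrac52)+O(T^{-4}).
\]

\section{Sign of the vacuum energy\label{s:sign}}

By (\ref{static}), it suffices to find the signs of $I(\nu)$ and $I(\nu-1)$. The first lemma follows from the Brownian bridge formula of \cite{Arede}. We include a direct proof.

\begin{lemma}\label{L2}
For a simply connected group and any root $\alpha$,
\[
1-P_0\ge e^{-x|\alpha^\vee|^2/2}.
\]
Consequently $|1-P|\le|Z|$ for every $G$.
\end{lemma}
\begin{proof}
Let $\Omega=\{X\in\g:\|\mathrm{ad}_X\|<2\pi\}$. This set is bounded, convex and invariant, and $J=0$ on its boundary. By (\ref{kir}), the function
\[
u(t,X)=V^{-1}\sum_\lambda d_\lambda^2\psi_{\lambda+\rho}(X)e^{-tk_\lambda^2}
\]
vanishes on $\partial\Omega$. It also solves the flat heat equation. Let $g_t$ be the flat heat kernel.

If $X\in\overline\Omega$, then $X_g\in\overline\Omega$, since the projection on $\ct$ is an average over the maximal torus. The set $\overline\Omega$ contains no point $2\pi\gamma$ with $\gamma\in Q^\vee\setminus0$, because such a $\gamma$ would be minuscule. For $F=e^{-tk^2}$, the function $\hat F(H)$ is $e^{-|H|^2/4t}$ times a polynomial in $H$ and $t^{-1/2}$. So (\ref{poisson}) shows that $u-g_t\to0$ uniformly on $\overline\Omega$ as $t\to0$.

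Now put $v(t,X)=g_t(X)-g_t(X-2\pi\alpha^\vee)$. It is nonnegative in the half-space $\langle\alpha,X\rangle\le2\pi$, which contains $\overline\Omega$. Thus $v-u$ solves the heat equation in $\Omega$, has zero initial values, and is nonnegative on $\partial\Omega$. The maximum principle gives $u(t,0)\le v(t,0)$, which is the first claim. The second follows from (\ref{defP}).
\end{proof}

On a multiply connected group, the remaining terms of (\ref{defP}) compete with $1-P_0$. To compare them we need a bound on each geodesic that is uniform in the rank. Let $L_l$ be the Laguerre polynomials, and let $n_\gamma$ be the number of positive roots with $\alpha(\gamma)\ne0$.

\begin{lemma}\label{L3}
Let $\g$ be simple. Then $P=\sum_{\gamma\in\Gamma}A_\gamma$, where $A_0=1$ and
\begin{equation}\label{lag}
A_\gamma(x)=(-1)^{2\langle\rho,\gamma\rangle}e^{-x|\gamma|^2/2}\sum_{l=0}^{n_\gamma}w_lL_l(x|\gamma|^2).
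\end{equation}
The weights depend only on $\g$ and $\gamma$, and they satisfy $w_l\ge0$, $\sum_lw_l=1$ and $w_{n_\gamma}>0$. Moreover,
\begin{equation}\label{bound}
|A_\gamma(x)|\le\exp\left[-|\gamma|^2\left(\frac x2-2\sqrt{hx}\right)\right].
\end{equation}
\end{lemma}
\begin{proof}
Let $Y$ be a standard Gaussian vector in $\ct$. Lemma \ref{L1} at $X=0$ gives the series, with
\[
A_\gamma=(-1)^{2\langle\rho,\gamma\rangle}\,
\frac{\mathbb{E}\left[\varpi(Y)^2e^{-i\sqrt x\langle\gamma,Y\rangle}\right]}{\mathbb{E}\left[\varpi(Y)^2\right]} .
\]

Give polynomials the rotation-invariant Fock norm, in which monomials are orthogonal and $\|y_1^{l_1}\cdots y_r^{l_r}\|^2=l_1!\cdots l_r!$. The operator $e^{-\Delta/2}$ maps them isometrically into the Gaussian $L^2$ space, sending $y_1^l$ to the Hermite polynomial $He_l(y_1)$. It fixes $\varpi$, because $\varpi$ is harmonic. Indeed, $\Delta\varpi$ is Weyl-antisymmetric of lower degree than $\varpi$, and so vanishes.

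Choose the axis $y_1$ along $\gamma$ and write $\varpi=\sum_{l\le n_\gamma}y_1^lq_l(y_2,\dots,y_r)$, with $q_{n_\gamma}\ne0$. Then $\varpi=\sum_lHe_l(y_1)\,e^{-\Delta/2}q_l$. The $q_l$ are homogeneous of distinct degrees, so the functions $e^{-\Delta/2}q_l$ are mutually orthogonal. The identity
\[
\mathbb{E}\left[He_l(Y_1)^2e^{-i\theta Y_1}\right]=l!\,e^{-\theta^2/2}L_l(\theta^2)
\]
now gives (\ref{lag}), with
\begin{equation}\label{weights}
w_l=\|y_1^lq_l\|^2/\|\varpi\|^2 .
\end{equation}

For $U\ge0$ we have $|L_l(U)|\le\sum_j(lU)^j/(j!)^2\le e^{2\sqrt{lU}}$. The numbers $\alpha(\gamma)$ are integers, so (\ref{cox}) gives $n_\gamma\le h|\gamma|^2$. This proves (\ref{bound}).
\end{proof}

\begin{lemma}\label{L4}
There is an absolute constant $r_0$ such that, for every simple group of rank $r\ge r_0$,
\begin{equation}\label{key}
\sigma_G(1-P)\ge\tfrac12e^{-x}\qquad\text{for all }x\ge x_0=\nu/4 .
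\end{equation}
\end{lemma}
\begin{proof}
All estimates below are for large $r$ and are uniform in $x\ge x_0$. Put $\delta=4\sqrt{8/r}$. Since $d\le8x$, (\ref{cox}) gives $h\le8x/r$, and (\ref{bound}) becomes $|A_\gamma|\le e^{-(1-\delta)x|\gamma|^2/2}$.

A vector $\gamma$ is determined by the $r$ integers $\alpha_i(\gamma)$, where $\alpha_i$ are the simple roots. Their squares sum to at most $h|\gamma|^2$. Therefore
\[
\sum_{\gamma\in\Gamma}e^{-\delta x|\gamma|^2/2}\le\Big(\sum_{j\in\mathbb{Z}}e^{-j^2\sqrt{r/2}}\Big)^r\le2 ,
\]
and for any $s>0$,
\begin{equation}\label{tail}
\sum_{|\gamma|^2\ge s}|A_\gamma|\le2e^{-(1-2\delta)sx/2}.
\end{equation}
By (\ref{table}), only three cases occur at large rank.

\emph{Case 1: $s_G\ge5/2$.} Lemma \ref{L2} and (\ref{tail}) give
\[
1-P=(1-P_0)-\sum_{\gamma\in\Gamma\setminus Q^\vee}A_\gamma\ge e^{-x}-2e^{-5(1-2\delta)x/4}\ge\tfrac12e^{-x}.
\]

\emph{Case 2: $s_G\le1$.} Some $z\ne e$ in $Z$ lies within distance $2\pi$ of $e$. The Ricci curvature is nonnegative, so the Cheeger--Yau theorem \cite{CY} gives
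\[
K_t(e,z)\ge(4\pi t)^{-d/2}e^{-\mathrm{dist}(e,z)^2/4t}\ge(4\pi t)^{-d/2}e^{-x/2}.
\]
Also $Rt/6=\pi^2hd/6x\le32\pi^2x/3r$. Using (\ref{defP}), and (\ref{tail}) with $s=2$ to bound $1-P_0$, we get
\[
P-1\ge e^{-x/2-32\pi^2x/3r}-2e^{-(1-2\delta)x}\ge\tfrac12e^{-x}.
\]

\emph{Case 3: $G=SU(N)/\mathbb{Z}_{N/2}$ and $s_G=2-4/N$.} Here the two competing lengths nearly coincide, and (\ref{bound}) is too crude. Below, $C$ denotes positive absolute constants.

Take $\gamma=e_1+e_2-\frac2N\sum_ie_i$. Put $q=n_\gamma=2N-4$ and $U=2x$, so that $U\ge N^2/4$. Regard $\varpi$ as the Vandermonde determinant on $\mathbb{R}^N$. It does not depend on the coordinate along $\sum_ie_i$. Repeating the proof of Lemma \ref{L3} in $\mathbb{R}^N$ gives
\[
A_\gamma=e^{2x/N-x}\sum_{l=0}^q\tilde w_lL_l(U),
\]
where $\tilde w_l$ are the weights (\ref{weights}) for the coordinate $u=(y_1+y_2)/\sqrt2$.

Expand $\varpi$ along its first two rows. The $\binom N2$ summands are
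\[
\pm(y_1^jy_2^i-y_1^iy_2^j)M_{ij}(y_3,\dots,y_N),\qquad 0\le i<j\le N-1 .
\]
They have equal norms, and the minors $M_{ij}$ are mutually orthogonal. Thus $\tilde w_l$ is the average, over the pairs $(i,j)$, of the weight of $u^l$ in $y_1^jy_2^i-y_1^iy_2^j$. This polynomial is odd in $v=(y_1-y_2)/\sqrt2$, so only the degrees $l=i+j-1,\ i+j-3,\dots$ occur. Its top term is $2^{1-(i+j)/2}(j-i)u^{i+j-1}v$, which has the weight
\[
2^{1-i-j}\,\frac{(j-i)^2}{i+j}\binom{i+j}i .
\]

Only the pair $(N-2,N-1)$ contributes to $l=q$, and only $(N-3,N-1)$ contributes to $l=q-1$. By Stirling's formula, both weights lie between constant multiples of $N^{-3/2}$. At most $(k+1)^2$ pairs contribute to $l=q-k$. It follows that
\begin{equation}\label{wratio}
\tilde w_q\ge C^{-1}N^{-7/2},\qquad
\frac{\tilde w_{q-1}}{\tilde w_q}\le C,\qquad
\frac{\tilde w_{q-k}}{\tilde w_q}\le C(k+1)^2N^{3/2}.
\end{equation}

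The zeros of $L_l$ lie in $(0,4l)$. Hence, for $l\le q+1$,
\[
C^{-1}\le(1-32/N)^{2N}\le(-1)^l\,l!\,U^{-l}L_l(U)\le1 .
\]
In particular $L_q(U)>0$ and $|L_{q-k}(U)|\le C(8/N)^kL_q(U)$. By (\ref{wratio}), the terms with $l<q$ sum to $O(N^{-1/2})$ times the term with $l=q$. Therefore
\[
A_\gamma\ge C^{-1}N^{-7/2}e^{2x/N}\,\frac{U^q}{q!}\,e^{-x}.
\]
The value $A_\gamma$ is the same throughout the Weyl orbits of $\pm\gamma$.

Each of the $N(N-1)$ coroots has $n_{\alpha^\vee}=q+1$. By (\ref{lag}), together they contribute at most
\[
N^2\frac{U^{q+1}}{(q+1)!}e^{-x}\le CNx\,\frac{U^q}{q!}\,e^{-x}
\]
in absolute value. This is $o(A_\gamma)$, since $x/N\ge N/8$.

All the remaining nonzero vectors of $\Gamma$ have squared length at least 3. This follows from (\ref{reduce}) in the cosets of $\pm\gamma$, and from the evenness of $Q^\vee$ in the zero coset. In the other cosets the minimum is at least $4-16/N$. By (\ref{tail}), these vectors contribute $o(e^{-x})$. Since $e^xA_\gamma\to\infty$, we obtain $P-1\ge\frac12e^{-x}$.
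\end{proof}

We can now prove the main result.

\begin{thr}\label{T2}
Consider the values (\ref{static}), with any $\mu\ge0$.

(a) If $G$ is simply connected, then $\varepsilon^\tp>0$, $p^\tp>0$ and $\Phi^\tp<0$.

(b) There are absolute constants $r_0$ and $\mu_0$ with the following property. If $G$ is simple, and $r\ge r_0$ or $\mu\ge\mu_0$, then $\varepsilon^\tp$, $p^\tp$ and $-\Phi^\tp$ are nonzero and have the sign $\sigma_G$.
\end{thr}
\begin{proof}
Part (a) follows from Lemma \ref{L2}. For (b), we show that $\sigma_GI(\beta)>0$ for $\beta=\nu$ and $\beta=\nu-1$.

\emph{Large rank.} Split the integral at $x_0$. Use Lemma \ref{L4} above this point and $|1-P|\le|Z|$ below it. The factor $e^{-b/x}$ increases with $x$, so
\[
\sigma_GI(\beta)\ge e^{-b/x_0}\left[\frac12\int_\nu^{\nu+1}x^{\beta-1}e^{-x}dx-\frac{|Z|}\beta\left(\frac\nu4\right)^\beta\right].
\]
The integral is at least $\nu^{\beta-1}e^{-\nu-1}$. We have $|Z|\le r+1$ and $4>e$. After increasing $r_0$, we therefore get
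\begin{equation}\label{lower}
\sigma_GI(\beta)\ge\tfrac14\,e^{-b/x_0}\,\nu^{\beta-1}e^{-\nu-1}>0
\end{equation}
for all $b\ge0$.

\emph{Large mass.} Fix $G$ and let $x\to\infty$. By (\ref{bound}), the longer vectors of $\Gamma$ are exponentially negligible compared with the shortest nonzero ones. By (\ref{lag}), $A_\gamma$ is asymptotic to a positive multiple of
\[
(-1)^{2\langle\rho,\gamma\rangle+n_\gamma}\,x^{n_\gamma}e^{-x|\gamma|^2/2},\qquad
2\langle\rho,\gamma\rangle=\sum_{\alpha>0}\alpha(\gamma).
\]
For a minuscule vector this sign is positive, and $n_\gamma=h|\gamma|^2$ by (\ref{cox}). For the coroot of a long root, exactly one positive root takes the value $\pm2$, and the others take the values $0,\pm1$. The sign is then negative, and $n_\gamma=2h-3$.

So the minuscule vectors dominate if $s_G<2$, and the coroots dominate if $s_G>2$. If $s_G=2$, the minuscule vectors dominate by a factor $x^3$. In every case there is an $x_1$ such that $\sigma_G(1-P)>0$ for $x\ge x_1$. Hence
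\[
\sigma_GI(\beta)\ge e^{-b/2x_1}\int_{2x_1}^\infty x^{\beta-1}|1-P|\,dx-e^{-b/x_1}|Z|\frac{x_1^\beta}\beta ,
\]
which is positive for large $b$. There are finitely many simple groups with $r<r_0$, so one value $\mu_0$ serves for all of them.
\end{proof}

By Section \ref{s:emt}, the same signs hold for a conformally coupled field during a sufficiently slow expansion. If that field is massless, they hold for every expansion law.

\section{Total energy and self-consistent solutions\label{s:self}}

To discuss the total energy we adopt the zeta-function prescription, which agrees with point splitting up to local curvature terms \cite{Moretti99}. In a static universe it gives
\[
a^n\varepsilon=-\frac12\frac{d}{ds}\left[\frac{\mu_*^{2s}}{\Gamma(s)}\int_0^\infty t^{s-1}(4\pi t)^{-\nu}e^{-\mu^2t}P(t)\,dt\right]_{s=0},
\]
where $\mu_*/a$ is the renormalization scale. Writing $P=1-(1-P)$, we find $\varepsilon=\varepsilon^\alg+\varepsilon^\tp$, with
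\begin{equation}\label{alg}
a^n\varepsilon^\alg=-\frac{b^\nu}{2(8\pi^3)^\nu}\times
\begin{cases}
\Gamma(-\nu),& r\text{ even},\\[2pt]
\dfrac{(-1)^\nu}{\nu!}\Big(\sum_{j=1}^\nu\dfrac1j+\ln\dfrac{\mu_*^2}{\mu^2}\Big),& r\text{ odd}.
\end{cases}
\end{equation}
Here we used $d\equiv r \pmod 2$.

\begin{thr}\label{T3}
Let $m=0$ and $\xi=\zeta$, and let $G$ be simple of sufficiently large rank.

(a) For even $r$, the static values satisfy $|\varepsilon^\alg|\le(100/r)^\nu|\varepsilon^\tp|$. For odd $r$, the same holds with an additional factor $1+|\ln(\mu_*^2/\mu^2)|$ on the right. Hence the total energy has the sign $\sigma_G$, provided for odd $r$ that this factor is less than $(r/100)^\nu$.

(b) Let $r$ be even, let the field be in the conformal vacuum, and put $C_G=a^n\varepsilon$. The semiclassical Einstein equations with gravitational coupling $\kappa>0$ and no cosmological term have a Robertson--Walker solution on $G$ if and only if $\sigma_G=+1$. Up to a shift of $\tau$, it is
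\begin{equation}\label{sol}
a(\tau)^{(d-1)/2}=\sqrt{\frac{2\kappa C_G}R}\,\sin\left(\sqrt{\zeta R}\,\tau\right),\qquad 0<\tau<\frac\pi{\sqrt{\zeta R}} .
\end{equation}
\end{thr}
\begin{proof}
(a) By (\ref{mode}) and (\ref{cox}), $\mu^2=h(d-3)/24$. Thus $b\le\pi^2\nu^2/3r$, and $b/x_0\le\nu$ for $r\ge14$. For even $r$ we have $|\Gamma(-\nu)|=\pi/\Gamma(\nu+1)\le\pi(e/\nu)^\nu$. Dividing (\ref{alg}) by (\ref{static}) and using (\ref{lower}) gives
\[
\left|\frac{\varepsilon^\alg}{\varepsilon^\tp}\right|\le4\pi e\,\nu\left(\frac{\pi^2e^3}{3r}\right)^\nu .
\]
Since $\pi^2e^3/3<67$, the claim follows. For odd $r$, the factor $\pi$ is replaced by at most $1+\ln\nu+|\ln(\mu_*^2/\mu^2)|$.

(b) The dimension $n$ is odd, so there is no conformal anomaly and the renormalized EMT is conformally covariant \cite{BD}. For every $a(\tau)$ we therefore have $\varepsilon=C_Ga^{-n}$ and $p=\varepsilon/d$, with the static constant $C_G$. By (a), its sign is $\sigma_G$.

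The metric on $G$ is Einstein, so the field equations reduce to their trace and their time component:
\[
\tilde R=0,\qquad d(d-1)c^2+R=2\kappa C_Ga^{1-d}.
\]
In terms of $y=a^{(d-1)/2}$, these are
\[
\ddot y+\zeta Ry=0,\qquad \dot y^2+\zeta Ry^2=2\zeta\kappa C_G .
\]
A positive solution exists exactly when $C_G>0$, and it is (\ref{sol}).
\end{proof}

For large odd $N$, the vacuum thus supports a closed universe with spatial section $SU(N)$. It supports none with the locally isometric section $PSU(N)$.

There are also static solutions on every simply connected simple group, of any rank. Take $m=0$ and $\xi=1/6$. Then $\mu=0$ for constant $a$, so $\varepsilon^\alg=0$. Hence $\varepsilon=Ca^{-n}$ and $p=\varepsilon/d$, and $C>0$ by Theorem \ref{T2}(a). With a cosmological constant $\Lambda$ and no higher-curvature terms, the static equations are
\[
\frac{R}{2a^2}-\Lambda=\kappa\varepsilon,\qquad \frac{R}{d\,a^2}=\kappa(\varepsilon+p).
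\]
They are solved by $a^{d-1}=\kappa nC/R$ and $\Lambda=(d-1)R/(2na^2)$. For $SU(2)$ this is the known self-consistent Einstein universe \cite{DC}.

\section{The groups $SU(2)$ and $SO(3)$\label{s:ex}}

For rank one, $\varpi$ is linear, so $w_1=1$ in (\ref{lag}). The lattices are $\mathbb{Z}\alpha^\vee$ for $SU(2)$ and $\frac12\mathbb{Z}\alpha^\vee$ for $SO(3)$. Therefore
\begin{align*}
1-P_{SU(2)}&=2\sum_{l\ge1}(2xl^2-1)e^{-xl^2},\\
1-P_{SO(3)}&=2\sum_{l\ge1}(-1)^l\left(\tfrac12xl^2-1\right)e^{-xl^2/4}.
\end{align*}
At $\mu=0$, termwise integration gives $I(2)=\pi^4/15$ and $I(2)=-14\pi^4/15$, respectively. In our normalization the radius of curvature is $a_c=\sqrt2\,a$. Equation (\ref{static}) yields
\[
\varepsilon^\tp_{SU(2)}=\frac1{480\pi^2a_c^4},\qquad
\varepsilon^\tp_{SO(3)}=-\frac7{240\pi^2a_c^4}.
\]
These are the known values \cite{Ford,DB}, and both have the sign $\sigma_G$. For $SO(3)$ and arbitrary mass, (\ref{defS}) reduces to the topological term of \cite{BS}, up to normalization and a relabelling of the argument.

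\section{Conclusion\label{s:con}}

The topological part of the vacuum EMT has been obtained for all compact semisimple groups, without an adiabatic approximation (Theorem \ref{T1}). Its static energy and pressure are positive on all simply connected groups. On simple groups of large rank, or for large mass, their sign is set by the homotopy class of the shortest closed geodesics (Theorem \ref{T2}), and the table (\ref{table}) makes this rule explicit.

At large rank the topological part dominates the total energy of a massless conformal field. The sign of that energy therefore stabilizes along the series $SU(N)$, $Spin(N)$ and $Sp(r)$, unlike on spheres. It also decides the existence of the exact solutions (\ref{sol}), which answers the question left open in \cite{BS} for this field and these groups.

We have not optimized or evaluated the constants $r_0$ and $\mu_0$. For the finitely many multiply connected simple groups with $r<r_0$, the range $\mu<\mu_0$ is not covered by Theorem \ref{T2}, and we do not assert that the rule holds throughout it. The sign for a massive field during a rapid expansion is also not determined here, although (\ref{emt}) remains valid in that regime.

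\end{document}
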